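\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{{\sf id}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{{\sf Im}\,}
\renewcommand{\Re}{{\sf Re}\,}
\numberwithin{equation}{section}

\begin{document}
\title[Stein and non-Stein models]{Stein and non-Stein models for univalent self-maps of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

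\begin{abstract}
We prove that finitely many commuting univalent self-maps of $\B^2$ always extend simultaneously to automorphisms of a Runge domain of $\C^2$, while for every $q\geq 3$ there is a univalent self-map of $\B^q$ with no nonconstant semiconjugacy to an automorphism of any K\"ahler manifold. More generally, we find all dimensions and types for which the model is necessarily Stein. In each remaining case we construct a map all of whose Stein or projective semi-models factor through the canonical Kobayashi hyperbolic one.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask whether univalent self-maps of the unit ball $\B^q\subset\C^q$ can always be conjugated to automorphisms of a domain of $\C^q$, and we find that the answer changes drastically between dimension two and dimension three.

We begin with the unit disc $\D$. By the theorems of K\"onigs \cite{Ko}, Valiron \cite{Va}, Pommerenke \cite{Po} and Baker--Pommerenke \cite{BaPo}, unified by Cowen \cite{Co1}, every univalent $f\colon\D\to\D$ fits into a commutative diagram
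$$\xymatrix{\D\ar[r]^{f}\ar[d]_{h}& \D\ar[d]^{h}\\ \Omega\ar[r]^{\psi}& \Omega,}$$
with $h$ univalent and $\psi$ an automorphism of $\Omega=\D$ or $\Omega=\C$. One map $h$ serves for a whole finite commuting family \cite{Co2}.

For self-maps of $\B^q$ without fixed points, conjugacies with values in $\C^q$ were obtained under regularity assumptions at the Denjoy--Wolff point, see, {\sl e.g.}, \cite{BrGe, Bay}. Without such assumptions, Arosio and Bracci \cite{AB1} attached to every univalent $f\colon\B^q\to\B^q$ an essentially unique {\sl model} $(\Omega,h,\psi)$. Here $\Omega$ is a $q$-dimensional complex manifold, $h\colon \B^q\to\Omega$ is univalent, $\psi$ is an automorphism of $\Omega$, and
$$h\circ f=\psi\circ h,\qquad \Omega=\bigcup_{n\geq0}\psi^{-n}(h(\B^q)).$$
If $h$ is only holomorphic and $\Omega$ has arbitrary dimension, one speaks of a {\sl semi-model}. They also constructed the {\sl canonical Kobayashi hyperbolic semi-model} $(\B^d,\ell,\tau)$, through which all Kobayashi hyperbolic semi-models factor. It is a quotient of the model by a submersion $r\colon\Omega\to\B^d$, and $d$ is called the {\sl type} of $f$. Hyperbolic maps have positive type, while parabolic maps can have type $0$. The theory was extended to non-univalent maps in \cite{Ar2}, and to commuting $k$-uples $(f_1,\dots,f_k)$ in \cite{AB2}. The type of such a $k$-uple is the type of $f_1\circ\dots\circ f_k$.

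The problem left open by these works is the complex structure of $\Omega$. Arosio \cite[Question 4.5]{Ar1} asked whether $\Omega$ is always biholomorphic to $\B^d\times\C^{q-d}$. This holds for $d\geq q-1$ by a theorem of Forn\ae ss and Sibony \cite{FS}. For $d\leq q-2$ it is natural to ask first whether $\Omega$ is at least Stein, or a domain of $\C^q$. Both are true if $f$ belongs to a continuous semigroup, by Arosio--Bracci--Wold \cite{ABW}.

Our first result is positive. The new case is $q=2$, $d=0$.

\begin{theorem}\label{thmA}
Let $(f_1,\dots,f_k)$ be a $k$-uple of commuting univalent self-maps of $\B^q$ of type $d$. If $q\leq2$ or $d\geq q-1$, then there exist a pseudoconvex Runge domain $\Omega\subset\C^q$, a univalent map $h\colon\B^q\to\Omega$ and commuting automorphisms $\psi_1,\dots,\psi_k$ of $\Omega$ such that
$$h\circ f_j=\psi_j\circ h,\quad 1\leq j\leq k,$$
and $(\Omega,h,\psi_1\circ\dots\circ\psi_k)$ is the model of $f_1\circ\dots\circ f_k$.
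\end{theorem}

Our main result shows that nothing of this survives in dimension three.

\begin{theorem}\label{thmB}
For every $q\geq3$ there exists a parabolic univalent self-map $f$ of $\B^q$ of type $0$, with model $(\Omega,h,\psi)$, such that
\begin{enumerate}
\item every meromorphic function on $\Omega$ is constant,
\item every holomorphic map from $\Omega$ to a K\"ahler manifold is constant.
\end{enumerate}
In particular, if $\varphi$ is an automorphism of a K\"ahler manifold $Y$ of any dimension, and $\sigma\colon\B^q\to Y$ is holomorphic with $\sigma\circ f=\varphi\circ\sigma$, then $\sigma$ is constant.
\end{theorem}

For this map the Schr\"oder and Abel equations have no nonconstant meromorphic solution. Nor does it help to replace linear fractional maps by arbitrary automorphisms of domains of $\C^N$, of Stein manifolds or of projective manifolds. Although $f$ is injective, only the constants lie in the range of every power of the composition operator $\sigma\mapsto\sigma\circ f$ on $\mathcal O(\B^q)$.

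For positive type the canonical semi-model is nontrivial, but there may be nothing beyond it.

\begin{theorem}\label{thmC}
Let $1\leq d\leq q-2$. There exists a hyperbolic univalent self-map of $\B^q$ of type $d$, with model $(\Omega,h,\psi)$, such that $\Omega$ admits no K\"ahler metric and every meromorphic function on $\Omega$ is the pullback by $r$ of a meromorphic function on $\B^d$.
\end{theorem}

Together the three theorems give a complete alternative.

\begin{corollary}\label{corD}
Let $0\leq d\leq q$. If $q\leq 2$ or $d\geq q-1$, the model of every univalent self-map of $\B^q$ of type $d$ is a pseudoconvex Runge domain of $\C^q$. In all other cases there is a univalent self-map of $\B^q$ of type $d$ whose model is neither Stein nor a domain of $\C^q$, and all of whose semiconjugacies to automorphisms of Stein or quasi-projective manifolds factor through the canonical Kobayashi hyperbolic semi-model.
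\end{corollary}

The model is an increasing union of balls, and pathological unions have long been known. Forn\ae ss \cite{F} used a non-Runge embedding of Wermer \cite{We} to construct a non-Stein one. Further examples, some without nonconstant holomorphic functions, are due to Forn\ae ss--Stout \cite{FSto}, Wold \cite{Wo} and Boc Thaler--Forstneri\v{c} \cite{BF}. Wermer's map is our basic tool as well. In those constructions, however, each inclusion is chosen freely after the previous ones, whereas in a model all inclusions are given by one holomorphic map.

This constraint is strongest for type $0$. Consecutive points of an orbit then become arbitrarily close in the Kobayashi distance, so a very degenerate step is preceded by many steps which are almost as degenerate. These make the image of a fixed ball far thinner than the loop in Wermer's example. We deal with this by placing the loop in a surface which is invariant to very high order along an orbit. A small coupling term then lets us pull the loop back in any prescribed direction, including the direction of the motion itself.

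\section{Models for univalent maps}

In this section $D\subset\C^q$ is a domain biholomorphic to $\B^q$, the map $f\colon D\to D$ is univalent, and $(\Omega,h,\psi)$ is its model. Set $h_n\coloneqq\psi^{-n}\circ h$. Then $h_n=h_{n+1}\circ f$, and the domains $h_n(D)$ increase to $\Omega$. A map is said to be holomorphic on a compact set if it is holomorphic on a neighborhood of it.

\begin{lemma}\label{family}
If $f=f_1\circ\dots\circ f_k$ with commuting holomorphic self-maps $f_j$, then there are commuting automorphisms $\psi_j$ of $\Omega$ with $h\circ f_j=\psi_j\circ h$ and $\psi=\psi_1\circ\dots\circ\psi_k$.
\end{lemma}
\begin{proof}
Since $f_j$ commutes with $f$, the rule $\psi_j\circ h_n\coloneqq h_n\circ f_j$ defines a holomorphic self-map of $\Omega$. These maps commute and their composition is the automorphism $\psi$, so each of them is bijective.
\end{proof}

\begin{remark}\label{extend}
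Let $\varphi$ be an automorphism of a complex manifold $Y$, and let $\sigma\colon D\to Y$ be holomorphic with $\sigma\circ f=\varphi\circ\sigma$. Then $\tilde\sigma\circ h_n\coloneqq\varphi^{-n}\circ\sigma$ defines a holomorphic map $\tilde\sigma\colon\Omega\to Y$ with $\sigma=\tilde\sigma\circ h$. The same applies if $\sigma$ is a meromorphic function and $\varphi$ is a M\"obius transformation.
\end{remark}

\begin{definition}
Let $\A\coloneqq\{\xi\in\C\colon 1/2\leq|\xi|\leq2\}$. A holomorphic map $\gamma\colon\A\to D$ is a {\sl reversed loop} if there exist $n\geq0$ and a holomorphic map $\phi\colon2\overline\D\to D$ such that
$$f^n(\gamma(\xi))=\phi(1/\xi),\quad \xi\in\A.$$
Let $0\leq d<q$, and let $Z=D\cap(\C^d\times\{u_0\})$ be a nonempty connected slice, which is a point if $d=0$. A pair $(p,v)\in Z\times\C^{q-d}$ is {\sl reversed} if there are reversed loops $\gamma_j$, points $p_j\to p$ in $Z$ and nonzero complex numbers $\rho_j\to0$ such that, uniformly on $\A$,
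\begin{equation}\label{rev}
\frac{\gamma_j(\xi)-p_j}{\rho_j}\longrightarrow \xi\,(0,v).
\end{equation}
\end{definition}

Thus $h\circ\gamma_j$ almost bounds a small complex disc, and with the opposite orientation it bounds a holomorphic disc in $\Omega$. The next result shows that such a configuration behaves like a compact complex curve. The winding number argument is classical in the theory of rational convexity, see \cite{St}.

\begin{theorem}\label{criterion}
Let $r\colon\Omega\to Z$ be a holomorphic submersion with $r\circ h|_Z=\id_Z$. Assume that no nonzero holomorphic function on $Z\times\C^{q-d}$ vanishes at all reversed pairs. Then
\begin{enumerate}
\item no closed complex hypersurface of $\Omega$ contains $h(Z)$,
\item every meromorphic function on $\Omega$ is the pullback by $r$ of a meromorphic function on $Z$,
\item $\Omega$ admits no K\"ahler metric,
\item if $d=0$, every holomorphic map from $\Omega$ to a K\"ahler manifold is constant.
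\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that a hypersurface $H$ contains $h(Z)$. The second Cousin problem is solvable on $D$, so $h_n^{-1}(H)$ has a reduced defining function $G_n\in\mathcal O(D)$. The quotient $(G_n\circ f^n)/G_0$ has neither zeros nor poles, hence it has a holomorphic logarithm on $D$. Expand
$$G_0(p+(0,u))=\sum_{i\geq k}P_i(p,u),\quad p\in Z,$$
with $P_i$ homogeneous of degree $i$ in $u$ and $P_k\not\equiv0$. Then $k\geq1$. Choose a reversed pair with $P_k(p,v)\neq0$. By \eqref{rev}, $\rho_j^{-k}G_0(\gamma_j(\xi))\to P_k(p,v)\xi^k$. So for large $j$ the winding number of $G_0\circ\gamma_j$ along $\partial\D$ is $k>0$. But it equals the winding number of $G_n(\phi(1/\xi))$, where $n$ and $\phi$ are associated with $\gamma_j$. The latter is minus the number of zeros of $G_n\circ\phi$ in $\D$, a contradiction.

(2) Let $g$ be meromorphic on $\Omega$. By (1) its polar set does not contain $h(Z)$, so $g_0\coloneqq g\circ h|_Z$ is meromorphic on $Z$. The function $g-g_0\circ r$ is holomorphic and zero at a dense set of points of $h(Z)$. If it were not identically zero, its zero divisor would contradict (1).

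(3) and (4). Let $\sigma\colon\Omega\to Y$ be holomorphic, where $Y$ has a K\"ahler form $\omega$. Fix a reversed pair $(p,v)$ and a coordinate ball around $y\coloneqq\sigma(h(p))$, and set $y_j\coloneqq\sigma(h(p_j))$. We claim that there are no $k\geq1$ and $V\neq0$ such that
\begin{equation}\label{impossible}
\rho_j^{-k}\big(\sigma(h(\gamma_j(\xi)))-y_j\big)\longrightarrow\xi^kV\quad\text{uniformly on }\A.
\end{equation}
Assume \eqref{impossible}. Let $I_j$ be the integral of $(\sigma\circ h)^*\omega$ over the cone with vertex $p_j$ spanning $\gamma_j|_{\partial\D}$. By Stokes' theorem, $I_j$ is also the integral of $\omega$ over the cone with vertex $y_j$ spanning $\sigma\circ h\circ\gamma_j|_{\partial\D}$. The convergence in \eqref{impossible} is $C^1$ on $\partial\D$. Hence $I_j/|\rho_j|^{2k}$ tends to $k$ times the $\omega_y$-area of the disc $\D V$, and $I_j>0$ for large $j$. On the other hand, in the contractible domain $h_n(D)$ the loop $h\circ\gamma_j|_{\partial\D}$ is the boundary of $h_n\circ\phi|_\D$ with the opposite orientation. Thus
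$$I_j=-\int_\D(\sigma\circ h_n\circ\phi)^*\omega\leq0,$$
which proves the claim.

If $\Omega$ were K\"ahler, \eqref{impossible} would hold with $\sigma=\id_\Omega$ and $k=1$, in the chart $h^{-1}$, for any reversed pair with $v\neq0$. This gives (3). If $d=0$ and $\sigma$ is nonconstant, let $P_k$ be the first nonzero homogeneous term of $\sigma(h(p+u))-y$. Then \eqref{impossible} holds with $V=P_k(v)$, which is nonzero for some reversed pair. This gives (4).
\end{proof}

\begin{corollary}\label{factor}
Under the assumptions of Theorem \ref{criterion}, let $\varphi$ be an automorphism of a Stein or quasi-projective manifold $Y$. If $\sigma\colon D\to Y$ is holomorphic and $\sigma\circ f=\varphi\circ\sigma$, then $\sigma=\sigma\circ r\circ h$.
\end{corollary}
\begin{proof}
The manifold $Y$ injects holomorphically in a projective space. Choose an affine chart containing $\sigma(p)$ for some $p\in Z$. The affine coordinates of the map $\tilde\sigma$ of Remark \ref{extend} are meromorphic on $\Omega$, hence they are pullbacks by $r$. Thus $\tilde\sigma=\sigma\circ r$ near $h(p)$, and therefore everywhere.
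\end{proof}

Reversed loops will come from the following rescaled form of Wermer's map \cite{We}. Let $m\geq2$, write $u=(w,t)\in\C\times\C^{m-1}$, and let $e_1$ be the first basis vector of $\C^{m-1}$. For $b,\eps,\nu\in\C$ with $\eps\neq0$, define $W_{b,\eps,\nu}(w,t)\coloneqq(x,y)$, where
\begin{equation}\label{wermer}
x=bw+\eps t_1,\qquad y=\big(w-\nu w(bw+2\eps t_1),\,t_2,\dots,t_{m-1}\big).
\end{equation}

\begin{lemma}\label{W}
The map $W_{b,\eps,\nu}$ has Jacobian determinant $-\eps(1-2\nu\eps t_1)$ and is injective on $\{|\nu\eps t_1|<1/2\}$. If $\nu bw=1$, then $W_{b,\eps,\nu}(w,0)=(1/\nu,0)$.
\end{lemma}
\begin{proof}
Only injectivity needs an argument. We have $y_1=w-2\nu xw+\nu bw^2$. If $(w,t)$ and $(w',t')$ have the same image, then
$$0=(w-w')\big(1-2\nu x+\nu b(w+w')\big)=(w-w')\big(1-\nu\eps(t_1+t_1')\big).$$
Hence $w=w'$, and then $t=t'$.
\end{proof}

Finally we record the standard quantitative inverse function theorem, which follows from the Cauchy estimates and the contraction principle.

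\begin{lemma}\label{inverse}
Given $n\geq 1$ and $R>0$, there is $C\geq1$ with the following property. Let $\Phi$ map the Euclidean ball of center $y\in\C^n$ and radius $1/R$ holomorphically into a ball of radius $R$ in $\C^n$. Assume $|\det d_y\Phi|\geq J$, where $0<J\leq1$. Then $\Phi$ has a holomorphic inverse branch on the ball of center $\Phi(y)$ and radius $J^2/C$, which sends $\Phi(y)$ to $y$ and has Lipschitz constant at most $C/J$.
\end{lemma}

\section{Applications to the two-dimensional ball}

We use the following result \cite[Theorem 3.4]{ABW}: if a complex manifold of dimension $q\geq2$ is the increasing union of domains $\Omega_n$ biholomorphic to $\B^q$, and each $(\Omega_n,\Omega_{n+1})$ is a Runge pair, then it is biholomorphic to a pseudoconvex Runge domain of $\C^q$. In \cite{FSte, ABW} Runge pairs of small balls are obtained from a lower bound on all singular values of the maps. In dimension two a bound on the largest one suffices.

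\begin{lemma}\label{koebe}
There is $\rho_0>0$ such that $g(\rho_0\B^2)$ is Runge in $\C^2$ for every univalent $g\colon\B^2\to\B^2$ with $g(0)=0$ and $\|d_0g\|\geq1/2$.
\end{lemma}
\begin{proof}
After composing with unitary maps, $d_0g$ is diagonal with first entry $a\in[1/2,1]$. Set $\chi(z,w)\coloneqq(g_1(z,w),w)$. By Lemma \ref{inverse}, $\chi$ has an inverse branch fixing $0$ on a bidisc $(s\D)^2$, with $0<s<1$ independent of $g$. Since $g\circ\chi^{-1}$ is univalent and preserves the first coordinate, we can write
$$g\circ\chi^{-1}(z,w)=\big(z,\alpha(z)+\beta(z)\kappa(z,w)\big).$$
Here $\beta$ has no zeros, and $\kappa(z,\cdot)$ is univalent on $s\D$ with $\kappa(z,0)=0$ and $\partial_w\kappa(z,0)=1$. By Koebe's growth theorem, $|\kappa|\leq2s$ for $|w|<s/2$.

By the Schwarz lemma $\chi(\frac s2\B^2)\subset(\frac s2\D)^2$. So on $\frac s2\B^2$ we have $g=S\circ\tilde g$, where
$$\tilde g\coloneqq(g_1,\kappa\circ\chi),\qquad S(z,w)\coloneqq(z,\alpha(z)+\beta(z)w).$$
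The map $\tilde g$ is bounded independently of $g$, and $d_0\tilde g={\sf diag}(a,1)$. By Lemma \ref{inverse} and the Cauchy estimates, $\|\tilde g^{-1}\|^2$ is a convex function on a ball around $0$ of radius independent of $g$. Hence $\tilde g(\rho_0\B^2)$ is convex for some $\rho_0<s/2$ independent of $g$. In particular it is Runge in $s\D\times\C$. Since $S$ is an automorphism of the Runge domain $s\D\times\C$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{family} it suffices to embed the model $\Omega$ of $f\coloneqq f_1\circ\dots\circ f_k$. If $d\geq q-1$, then $\Omega\simeq\B^d\times\C^{q-d}$ by \cite{FS} (see also \cite[Remark 4.6]{Ar1}). So let $q=2$ and $d=0$. By \cite[Theorem 2.17]{AB2}, the Kobayashi distance satisfies
\begin{equation}\label{zero}
k_{\B^2}(f^n(x),f^n(y))\to0,\quad x,y\in\B^2.
\end{equation}

Assume first that $f$ has no fixed point, and let $p$ be its Denjoy--Wolff point. Set $x_n\coloneqq f^n(0)$, and choose automorphisms $A_n$ of $\B^2$ fixing $p$ with $A_n(x_n)=0$. The maps $g_n\coloneqq A_{n+1}\circ f\circ A_n^{-1}$ fix $0$. We claim that $\|d_0g_n\|\to1$.

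By the Wolff lemma (see \cite{Ab}), the maps $\hat g_n\coloneqq A_n\circ f\circ A_n^{-1}$ send every horoball centered at $p$ into itself. By \eqref{zero}, $\hat g_n(0)=A_n(x_{n+1})\to0$. So any limit map $g$ of $(\hat g_n)$ fixes $0$ and preserves the closures in $\B^2$ of these horoballs. If $\|d_0g\|<1$, the iterates of $g$ converge to $0$, which is impossible since some of these closures omit $0$. Hence $\|d_0\hat g_n\|\to1$. All limit maps of $(A_{n+1}\circ A_n^{-1})$ are unitary, and the claim follows.

By Lemma \ref{koebe}, $g_n(\rho_0\B^2)$ is Runge for large $n$. If instead $f$ has a fixed point, we may assume it is $0$ and take $A_n=\id$. The same conclusion then holds after decreasing $\rho_0$, because the image of a small ball is convex.

Set $\Omega_n\coloneqq h_n(A_n^{-1}(\rho_0\B^2))$. We have $h_n\circ A_n^{-1}=h_{n+1}\circ A_{n+1}^{-1}\circ g_n$ and $g_n(\rho_0\B^2)\subset\rho_0\B^2$. So $\Omega_n\subset\Omega_{n+1}$, and this is a Runge pair for large $n$. By \eqref{zero}, every point $h_i(y)=h_n(f^{n-i}(y))$ lies in $\Omega_n$ for large $n$. The result now follows from \cite[Theorem 3.4]{ABW}.
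\end{proof}

\section{Maps of positive type}

Let $1\leq d\leq q-2$ and $m\coloneqq q-d$. We realize the ball as
$$\mathcal S\coloneqq\{(z,z',u)\in\C\times\C^{d-1}\times\C^m\colon|\Im z|<\pi/2,\ \|z'\|^2+\|u\|^2<\cos\Im z\}.$$
Indeed $(z,z',u)\mapsto(ie^z,e^{z/2}z',e^{z/2}u)$ maps $\mathcal S$ biholomorphically onto the Siegel upper half-space. Let $Z\coloneqq\mathcal S\cap\{u=0\}$, which is biholomorphic to $\B^d$.

Fix $T\geq5$. Choose $\omega_0,\dots,\omega_{m-1}\in(0,1)$ such that $\pi/T,\omega_0,\dots,\omega_{m-1}$ are linearly independent over $\Q$. For $|\Im z|<\pi/2$ set
$$\eta(z)\coloneqq\exp(-e^z),\quad b(z)\coloneqq\sin\omega_0z,\quad\mu(z)\coloneqq(\sin\omega_1z,\dots,\sin\omega_{m-1}z).$$
Then $0<|\eta|<1$, and $b$ and the components of $\mu$ have modulus less than $3$. Let
$$W_z\coloneqq W_{b(z),\,\eta(z)/8,\,1/\eta(z)},\qquad L_z(w,t)\coloneqq(w,t+w\mu(z)),$$
and for $0<a<1$ define
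$$g_z\coloneqq a\,\eta(z)^2\,L_z\circ(d_0W_z)^{-1}\circ W_z\circ L_z^{-1}.$$
By Lemma \ref{W}, $g_z$ is injective on $\B^m$. Both $(d_0W_z)^{-1}$ and the quadratic part of $W_z$ are $O(1/|\eta(z)|)$. Hence
\begin{equation}\label{quadratic}
g_z(u)=a\big(\eta(z)^2u+Q_z(u)\big),
\end{equation}
where $Q_z$ is a homogeneous quadratic map whose coefficients are bounded on the strip. Fix $a$ so small that $\|g_z(u)\|\leq\|u\|$ on $\B^m$. Then
$$f(z,z',u)\coloneqq(z+T,z',g_z(u))$$
is a univalent self-map of $\mathcal S$.

\begin{proposition}\label{hyprev}
Let $\theta\in\R$, $\|z'\|<1$ and $\mu_*\in[-1,1]^{m-1}$. Then the pair $\big((\theta,z',0),(1,\mu_*)\big)$ is reversed.
\end{proposition}
\begin{proof}
The zeros of $b$ are the points $\pi n/\omega_0$. By Kronecker's theorem there is a sequence of zeros $z_*=\theta_*+NT$, with $N$ an integer, along which $N\to\infty$, $\theta_*\to\theta$ and $\mu(z_*)\to\mu_*$. All limits below are taken along this sequence, uniformly in $\xi\in\A$. Put $\eta_*\coloneqq\eta(z_*)$, and note that $N=O(\log\log(1/\eta_*))$. For $0\leq k\leq N$ let
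$$z_k(\xi)\coloneqq\theta_*+kT+\eta_*^{2/3}/\xi,\qquad\eta_k\coloneqq\eta(\theta_*+kT).$$
Then $\eta(z_k)=\eta_k(1+O(\eta_*^{1/2}))$. Define
$$u_N\coloneqq\frac{\eta(z_N)}{b(z_N)}\,(1,\mu(z_N))=\frac{\eta_*^{1/3}}{b'(z_*)}\big(\xi\,(1,\mu_*)+o(1)\big),$$
where $b'(z_*)=\pm\omega_0$. By Lemma \ref{W}, $W_{z_N}(L_{z_N}^{-1}u_N)=(\eta(z_N),0)$, and so
$$f(z_N,z',u_N)=\big(z_N+T,\,z',\,(0,8a\,\eta(z_N)^2e_1)\big).$$
The right hand side is a holomorphic function of $1/\xi\in2\overline\D$ with values in $\mathcal S$.

We now pull this loop back $N$ times. Since $2/(e^T-1)<1/50$, we eventually have
$$\Pi\coloneqq\prod_{k=0}^{N-1}a\eta_k^2\geq a^N\eta_*^{2/(e^T-1)}\geq\eta_*^{1/50}.$$
By \eqref{quadratic}, if $|\eta(z)|^{-2}\|u\|$ is small, then $a\eta(z)^2u$ has a preimage under $g_z$ of the form $u+O(|\eta(z)|^{-2}\|u\|^2)$. So $u_k\coloneqq g_{z_k}^{-1}(u_{k+1})$ exists and equals $u_{k+1}/(a\eta_k^2)$ up to a relative error $O(\eta_*^{1/5})$, provided that the latter vector has norm at most $\eta_*^{1/4}$. This proviso holds for all $k$ by downward induction, because $\|u_N\|/\Pi=o(\eta_*^{1/4})$ and $N\eta_*^{1/5}\to0$. Hence
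$$u_0=\rho\big(\xi\,(1,\mu_*)+o(1)\big),\qquad\rho\coloneqq\frac{\eta_*^{1/3}}{b'(z_*)\Pi}\to0.$$
The map $\gamma\coloneqq(z_0,z',u_0)$ is a reversed loop. Since $z_0-\theta_*=O(\eta_*^{2/3})=o(|\rho|)$, it satisfies \eqref{rev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The map $f$ has no fixed point, and it acts as a hyperbolic automorphism on the complex geodesic $\{z'=0,u=0\}$. So it has positive divergence rate, and it is hyperbolic by \cite[Proposition 5.8]{AB1}.

The projection $\ell\colon\mathcal S\to Z$ intertwines $f$ with the automorphism $\tau\coloneqq f|_Z$. By Remark \ref{extend} it induces a submersion $r\colon\Omega\to Z$ with $r\circ h=\ell$. The set of reversed pairs is invariant under multiplication of $v$ by nonzero scalars. Hence, by Proposition \ref{hyprev}, a holomorphic function vanishing on it vanishes identically, and Theorem \ref{criterion} applies.

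It remains to check that $(Z,\ell,\tau)$ is the canonical Kobayashi hyperbolic semi-model. By Corollary \ref{factor}, and since $\ell$ is surjective, there is a morphism from $(Z,\ell,\tau)$ to the canonical semi-model. The universal property gives a morphism in the other direction. Morphisms between semi-models are unique \cite[Proposition 2.14]{AB2}, so these two are inverse to each other.
\end{proof}

\section{Maps of type zero}

The previous construction needs $T$ to be large, that is, it needs a large hyperbolic step. For type $0$ the step tends to zero, and a different construction is required.

Let $q\geq3$ and $\Sigma\coloneqq\{z\in\C\setminus\{0\}\colon|\arg z|<\pi/10\}$. We realize the ball as the cone
$$\mathcal C\coloneqq\big\{(z,u)\in\Sigma\times\C^{q-1}\colon\|u\|<|z|\sqrt{\cos(5\arg z)}\big\},$$
which $(z,u)\mapsto(iz^5,z^{3/2}u)$ maps biholomorphically onto the Siegel upper half-space. The function $\chi(\theta)=\sqrt{\cos5\theta}$ satisfies $\chi''+\chi\leq0$, so $|z|\chi(\arg z)$ is concave and $\mathcal C$ is convex. Fix $0<\delta<1$ such that $\mathcal C$ contains the closed ball of center $(1/2,0)$ and radius $\delta$. Then
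\begin{equation}\label{slack}
p+(1/2,0)+V\in\mathcal C\quad\text{for all }p\in\mathcal C,\ \|V\|\leq\delta.
\end{equation}
Write $u=(w,t)\in\C\times\C^{q-2}$, and set $p_k\coloneqq(k,0)$ for $k\geq1$.

Let $\eta(z)\coloneqq\exp(-z^4)$. Since $\Re z^4\geq|z|^4\cos(2\pi/5)$ on $\Sigma$, the function $(1+|z|)^2|\eta|^{1/2}$ is bounded there. For $k\geq1$ set
$$b_k(z)\coloneqq\frac{k^5-z^5}{k^5+z^5},\qquad V_k\coloneqq\prod_{i\neq k}b_i^{\,i^2},\qquad\Lambda_k\coloneqq\frac{V_k\,\eta^{3/2}}{V_k(k)\,\eta(k)^{3/2}}.$$
The $b_k$ are Blaschke factors in the variable $z^5$, and the product converges because $\sum i^2/i^5<\infty$. Thus $\Lambda_k(k)=1$, and $\Lambda_k$ vanishes to order $i^2$ at each positive integer $i\neq k$. We have $|b_i(k)|\geq1/(Ck)$ for $i\leq2k$, $i\neq k$, and $-\log|b_i(k)|\leq Ck^5/i^5$ for $i>2k$. Therefore $|V_k(k)|\geq\exp(-Ck^3\log2k)$, and
\begin{equation}\label{lagrange}
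\sum_{k\geq1}\eta(k)^2|\Lambda_k|\leq C|\eta|^{3/2}\quad\text{on }\Sigma.
\end{equation}
Let $0<a<1$ be a constant, to be fixed in Lemma \ref{selfmap}, and set $\eps\coloneqq a\eta^2$ and $\nu\coloneqq1/\eta$.

\begin{definition}
A {\sl parameter} is a triple $\pp=(\mathcal N,(E_k)_{k\geq1},\mu)$, where
\begin{enumerate}
\item $\mathcal N\subset\{2,3,\dots\}$,
\item $E_k\in\C^{q-2}$ satisfies $\|E_k\|\leq\eps(k)$, and $E_k=\eps(k)e_1$ if $k\in\mathcal N$,
\item $\mu$ is holomorphic on $\{\Re z>0\}$ and $|\mu|\leq a$.
\end{enumerate}
We use the product topology for $\mathcal N$ and $(E_k)$, and locally uniform convergence for $\mu$. The parameters then form a nonempty compact metrizable space $\mathcal P$.
\end{definition}

With $\pp$ we associate the functions
$$b\coloneqq\prod_{k\in\mathcal N}b_k,\qquad E\coloneqq\sum_{k\geq1}E_k\Lambda_k,\qquad c\coloneqq\frac{E-\eps e_1}{b},\qquad\lambda(z)\coloneqq\frac{\mu(z)}{z+1}.$$
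By \eqref{lagrange}, the map $(E-\eps e_1)\eta^{-3/2}$ is bounded by $Ca$. It vanishes at the zeros of $b$, which are simple. Division by a Blaschke product preserves the supremum norm, so $c$ is holomorphic and $\|c\|\leq Ca|\eta|^{3/2}$. Define
$$G(z,w,t)\coloneqq\Big(z+\tfrac12,\ x,\ \eps y+(x-\nu x^2)\,c\Big),\qquad(x,y)=W_{b,\eps,\nu}(w,t),$$
where $b,\eps,\nu,c$ are evaluated at $z$, and
$$K(z,w,t)\coloneqq\big(z+\tfrac12+\lambda(z)w,\ w,\ t\big),\qquad f=f_\pp\coloneqq K\circ G.$$

\begin{lemma}\label{selfmap}
If $a$ is small enough, then for every $\pp\in\mathcal P$ the map $f$ is a univalent self-map of $\mathcal C$ without fixed points, and it depends continuously on $\pp$. Moreover $\|c\|\leq1$, $f(p_k)=p_{k+1}$, and
\begin{equation}\label{bounds}
\|f(z,w,t)-(z+1,b(z)w,0)\|\leq1/2,\qquad|\det d_{(z,w,t)}f|\geq|\eps(z)|^{q-1}/4.
\end{equation}
\end{lemma}
\begin{proof}
On $\mathcal C$ we have $\|u\|<|z|\leq2\Re z$. Hence, with $C$ independent of $a$ and $\pp$,
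$$\|G(z,w,t)-(z+\tfrac12,bw,0)\|\leq Ca(1+|z|)^2|\eta|^{1/2}\leq Ca,\qquad|\nu\eps t_1|\leq Ca.$$
Also $|\lambda w|\leq a$, and $|\lambda'w|\leq Ca$ by the Cauchy estimate $|\mu'|\leq a/\Re z$. Since $|b|\leq1$, the point $(z,bw,0)$ lies in $\mathcal C$. So for small $a$, both $G$ and $K$ map $\mathcal C$ into itself by \eqref{slack}.

The value of $G$ determines $z$, $x$ and $y$, so $G$ is injective by Lemma \ref{W}. The map $K$ is injective because $|\lambda'w|\leq1/2$ on the convex slices $\{u={\rm const}\}$. The estimates \eqref{bounds} follow from the above and from Lemma \ref{W}, and the first one excludes fixed points. Finally $b$, $E$, $\lambda$, and hence $c$ and $f$, depend continuously on $\pp$ for locally uniform convergence.
\end{proof}

We fix such an $a$. Since $\eps e_1+bc=E$, on the surface $\{t=0\}$ we have
\begin{equation}\label{surface}
\begin{gathered}
f(z,w,0)=\big(\hat f(z,w),\ (w-\nu bw^2)E\big),\\
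\hat f(z,w)\coloneqq\big(z+1+\lambda(z+\tfrac12)b(z)w,\ b(z)w\big).
\end{gathered}
\end{equation}
For $v\in\C^q$ write $v_k=(\dot z_k,\dot w_k,\dot t_k)\coloneqq d_{p_1}f^{k-1}(v)$. Then
\begin{equation}\label{cocycle}
\begin{aligned}
\dot z_{k+1}&=\dot z_k+\lambda(k+\tfrac12)\dot w_{k+1},\\
\dot w_{k+1}&=b(k)\dot w_k+\eps(k)\dot t_{k,1},\\
\dot t_{k+1}&=\eps(k)(\dot w_k,\dot t_{k,2},\dots,\dot t_{k,q-2})+\dot w_{k+1}c(k)\\
&=\dot w_kE_k+\eps(k)\big(\dot t_{k,1}c(k)+(0,\dot t_{k,2},\dots,\dot t_{k,q-2})\big).
\end{aligned}
\end{equation}

\begin{definition}
A parameter is {\sl adapted} to $v$ if $\sum_k|\lambda(k+\frac12)|<\infty$, if $\dot z_k\to0$, and if there is $M$ such that for all $k\geq M$,
$$k\notin\mathcal N,\qquad E_k=0,\qquad\dot t_k=0,\qquad\dot w_k\neq0.$$
\end{definition}

\begin{lemma}\label{adapted}
The pairs $(\pp,v)$ with $\pp$ adapted to $v$ are dense in $\mathcal P\times\C^q$.
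\end{lemma}
\begin{proof}
We make a sequence of arbitrarily small changes. Truncate $\mathcal N$ and $(E_k)$, and if necessary add one large element to $\mathcal N$, with the corresponding $E_k$. We may thus assume that $\mathcal N$ is finite of even cardinality and that $E_k=0$ for large $k$. Then $b(k)=1+O(k^{-5})$. Replacing $\mu$ by $(1-s)(z+1)^{-s}\mu$ with $s>0$ small, we may also assume that $\sup|\mu|<a$ and $\sum|\lambda(k+\frac12)|<\infty$.

By \eqref{cocycle}, $\|\dot t_{k+1}\|\leq2\eps(k)\|\dot t_k\|$ for large $k$. Hence $\dot t_{k+1}=o(\eps(k))$, and $\dot w_k$ converges. Its limit is a linear function of $v$. This function is not identically zero, as one sees by choosing $v$ with $v_k=(0,1,0)$ for some large $k$. So after a small change of $v$ the limit is nonzero.

For a large integer $L$, replace $E_L=0$ by
$$E_L\coloneqq-b(L)\,\dot t_{L+1}/\dot w_{L+1}=o(\eps(L)).$$
This is again a parameter, and it tends to the previous one as $L\to\infty$. The function $c$ changes by $E_L\Lambda_L/b$. This vanishes at every positive integer $k\neq L$, since $\Lambda_L$ has a multiple zero at each point of $\mathcal N$. So $v_1,\dots,v_L$ and $\dot w_{L+1}$ are unchanged, while $\dot t_{L+1}$ becomes $0$ by the first expression for $\dot t_{k+1}$ in \eqref{cocycle}. Consequently $\dot t_k=0$ for all $k>L$, and $\dot w_k$ still has a nonzero limit.

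Finally, replace $\mu$ by $\mu+\alpha(z+1)^{-s}$, with $s>0$. This does not affect $\dot w_k$ and $\dot t_k$, and it changes $\lim\dot z_k$ by
$$\alpha\sum_{k\geq1}(k+\tfrac32)^{-1-s}\,\dot w_{k+1}.$$
The sum tends to infinity as $s\to0$. So we can achieve $\lim\dot z_k=0$ with an arbitrarily small $\alpha$.
\end{proof}

\begin{proposition}\label{parrev}
Let $\pp$ be adapted to $v$. For large $N$, let $\pp_N$ be obtained from $\pp$ by adding $N$ to $\mathcal N$ and setting $E_N\coloneqq\eps(N)e_1$. Then $\pp_N\to\pp$, and $f_N\coloneqq f_{\pp_N}$ has a reversed loop of the form
$$p_1+\rho_N(\xi v+o(1)),\qquad0\neq\rho_N\to0,$$
uniformly on $\A$ as $N\to\infty$.
\end{proposition}
\begin{proof}
The convergence $\pp_N\to\pp$ is clear. The symbols $b$, $\lambda$, $v_k$ refer to $\pp$. We write $B\coloneqq bb_N$ for the Blaschke product of $\pp_N$, and $\eta_*\coloneqq\eta(N)=\exp(-N^4)$.

By \eqref{bounds} and Lemma \ref{inverse} there is a constant $C_1\geq 1$, independent of the parameter and of $k$, with the following property.
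\begin{itemize}
\item[$(*)$] If $\|p-p_k\|\leq\delta/2$, then $f_N^{-1}$ is defined on the ball of center $f_N(p)$ and radius $\exp(-C_1k^4)$, and has Lipschitz constant at most $\exp(C_1k^4)$ there.
\end{itemize}
Fix $M\geq5C_1+5$ as in the definition of adapted parameter. From now on constants may depend on $\pp$, $v$ and $M$, and $N$ is large.

{\sl Step 1: the loop near $p_N$.} Define $y_N\colon\A\to\C^2$ by
$$y_N(\xi)\coloneqq\Big(z,\frac{\eta(z)}{B(z)}\Big),\qquad z=N+\eta_*^{2/3}/\xi.$$
Here $\nu Bw=1$, so $G(y_N(\xi),0)=(z+\frac12,\eta(z),0)$ for the parameter $\pp_N$. Hence
\begin{equation}\label{extends}
f_N(y_N(\xi),0)=\phi(1/\xi)\quad\text{for a holomorphic map }\phi\colon2\overline\D\to\mathcal C.
\end{equation}
We have $B'(N)=-5b(N)/(2N)$ and $|b(N)|\to1$. Setting $s\coloneqq\eta_*^{1/3}/B'(N)$, we get $|s|\asymp N\eta_*^{1/3}$ and
$$y_N(\xi)=(N,0)+s\xi\,(0,1)+O(\eta_*^{2/3}).$$

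{\sl Step 2: pulling back inside the surface.} Let $\hat f_N$ be the map in \eqref{surface} for $\pp_N$. For $M\leq k<N$, its Jacobian determinant at $(k,0)$ is $B(k)$, and $|B(k)|\geq1/(CN)$. By repeated use of Lemma \ref{inverse}, $\hat f_N^{\,N-k}$ has an inverse branch $\Psi_k$ on the ball of center $(N,0)$ and radius $\exp(-N^2)$. It sends $(N,0)$ to $(k,0)$ and has Lipschitz constant at most $(CN)^N$. Set $y_k\coloneqq\Psi_k\circ y_N$. Since $\exp(CN^2)=\eta_*^{-o(1)}$, these bounds and the Cauchy estimates give
\begin{gather}
\|y_k-(k,0)\|\leq\eta_*^{1/4},\quad M\leq k\leq N,\label{close}\\
y_M(\xi)=(M,0)+s\xi\,d_{(N,0)}\Psi_M(0,1)+O(\eta_*^{1/2}).\notag
\end{gather}
From \eqref{surface} we compute $d_{(N,0)}\Psi_M(0,1)=\Pi^{-1}(-S_N,1)$, where
$$\Pi\coloneqq\prod_{k=M}^{N-1}B(k),\qquad S_N\coloneqq\sum_{k=M}^{N-1}\lambda(k+\tfrac12)\prod_{i=M}^kB(i).$$
We have $|B|\leq1$ and $B\to b$ pointwise. By dominated convergence and \eqref{cocycle}, and since $\pp$ is adapted to $v$,
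$$S_N\to\sum_{k\geq M}\lambda(k+\tfrac12)\frac{\dot w_{k+1}}{\dot w_M}=-\frac{\dot z_M}{\dot w_M}.$$
Set $\rho_N\coloneqq s/(\Pi\dot w_M)$. Since $(CN)^{-N}\leq|\Pi|\leq1$, we have $\rho_N\to0$ and $|\rho_N|\geq\eta_*^{1/3}$. Therefore
\begin{equation}\label{atM}
(y_M(\xi),0)=p_M+\rho_N(\xi v_M+o(1)).
\end{equation}

{\sl Step 3: the true preimages.} Let $M\leq k<N$. Since $E_k=0$, the function $E$ of $\pp_N$ vanishes to order $k^2$ at $k$. Moreover the last component in \eqref{surface} is bounded by $1$, by \eqref{bounds}. The Schwarz lemma in the variable $z$ and \eqref{close} give
\begin{equation}\label{defect}
\|f_N(y_k,0)-(y_{k+1},0)\|\leq(2\eta_*^{1/4}/\delta)^{k^2}\leq\exp(-k^2N^4/5).
\end{equation}
Set $\gamma_N\coloneqq(y_N,0)$. We claim that $\gamma_k\coloneqq f_N^{-1}\circ\gamma_{k+1}$ is defined on $\A$ for $k=N-1,\dots,M$, and that
\begin{equation}\label{shadow}
\|\gamma_k-(y_k,0)\|\leq\exp(-k^2N^4/10).
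\end{equation}
The estimate is trivial for $k=N$. If it holds for $k+1$, then by \eqref{defect},
\begin{align*}
\|\gamma_{k+1}-f_N(y_k,0)\|&\leq2\exp(-kN^4/5)\exp(-k^2N^4/10)\\
&\leq\exp(-C_1k^4)\exp(-k^2N^4/10),
\end{align*}
where we used $5C_1+5\leq k\leq N$. Property $(*)$ at the point $(y_k(\xi),0)$ now yields the claim for $k$.

By \eqref{shadow} we have $\|\gamma_M-(y_M,0)\|\leq\eta_*=o(|\rho_N|)$. So \eqref{atM} gives $\gamma_M=p_M+\rho_N(\xi v_M+o(1))$. Since $M$ is fixed and $f_N\to f_\pp$ locally uniformly, the map $\gamma\coloneqq f_N^{-(M-1)}\circ\gamma_M$ is defined and equals $p_1+\rho_N(\xi v+o(1))$. It is holomorphic on $\A$ because $f_N$ is univalent. By \eqref{extends}, $f_N^N(\gamma(\xi))=\phi(1/\xi)$, so $\gamma$ is a reversed loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $v\in\C^q$ and $j\geq1$, let $U(v,j)$ be the set of $\pp\in\mathcal P$ such that $f_\pp$ has a reversed loop $\gamma$ satisfying
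$$\max_{\xi\in\A}\Big\|\frac{\gamma(\xi)-p_1}{\rho}-\xi v\Big\|<\frac1j\quad\text{for some }\rho\in\C,\ 0<|\rho|<\frac1j.$$
This set is open. Indeed, let $f_\pp^n(\gamma(\xi))=\phi(1/\xi)$. For $\pp'$ near $\pp$, the map $f_{\pp'}^{-n}\circ f_\pp^n\circ\gamma$ is defined on $\A$, is close to $\gamma$, and is a reversed loop for $f_{\pp'}$. The set $U(v,j)$ is also dense, by Lemma \ref{adapted} and Proposition \ref{parrev}.

By Baire's theorem there is a parameter $\pp$ which lies in $U(v,j)$ for all $v\in\Q[i]^q$ and all $j$. For $f=f_\pp$ all the pairs $(p_1,v)$ with $v\in\Q[i]^q$ are reversed. Theorem \ref{criterion} with $Z=\{p_1\}$ gives (1) and (2), and the last assertion follows from Remark \ref{extend}. Applying it to the canonical Kobayashi hyperbolic semi-model, we see that $f$ has type $0$. Since $f$ has no fixed point, and hyperbolic maps have positive type \cite{AB1}, the map $f$ is parabolic.
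\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
The first assertion is Theorem \ref{thmA}. In the other cases $q\geq3$ and $d\leq q-2$, and we take the map of Theorem \ref{thmB} or of Theorem \ref{thmC}. Its model is not K\"ahler, so it is neither Stein nor a domain of $\C^q$. The factorization is Corollary \ref{factor}.
\end{proof}

\end{document}
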